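\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\MS}{\mathrm{MSTOP}}
\newcommand{\ch}{\operatorname{ch}}

\title{Pulling back fixed points of continuous actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $p$, we determine the finite abelian $p$-groups for which Browder's pulling back fixed points theorem holds for all continuous actions on closed oriented topological manifolds. They are the products of a cyclic and an elementary abelian group. In particular, the theorem fails for $\Z/p^2\times\Z/p^2$. We also disprove a conjecture of Hanke and Puppe on topological bordism.
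\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. Our subject is the following result of W.~Browder \cite{Br}.

\begin{thm}\label{browder}
Let $G$ be a finite abelian $p$-group and $f:M\to N$ a proper $G$-map between oriented $G$-manifolds without boundary of equal dimension, where $M$ is smooth and $N$ is PL and connected. If the degree of $f$ is prime to $p$, then $f^G:M^G\to N^G$ is surjective.
\end{thm}

Examples of Ewing and Stong \cite{ES} show that $G$ has to be abelian. Browder asked to what extent the smoothness of $M$ is needed. For elementary abelian groups it is not needed at all, by classical Smith theory \cite{Bre,AP}; see \cite{HKK} for a recent version with twisted coefficients. Hanke and Puppe \cite{HP} proved the theorem for cyclic $p$-groups acting on closed topological manifolds, provided that these are $G$-ANRs. They also stated a conjecture on generalized cohomology theories which would extend their proof to all abelian $p$-groups.

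We answer Browder's question for continuous actions. The theorem holds, without any local hypothesis, for products of groups from the two known classes. It is false for every other abelian $p$-group. The conjecture of Hanke and Puppe is false as well.

The counterexamples come from a wild action of $\Z/p$ on a sphere, which we obtain by compactifying an infinite cyclic cover. Its construction combines ideas from Jones' converse to Smith theory \cite{Jo}, the homology surgery of Cappell and Shaneson \cite{CS}, and the work of Madsen and Rothenberg \cite{MR} on automorphisms of lens spaces. The positive result follows Browder's induction over fixed sets and, like \cite{HP}, uses Sullivan's orientation in $K$-theory.

\section{Main results}

From now on, manifolds are topological and oriented. A $G$-manifold is a manifold with a continuous, orientation preserving action of $G$. Nothing is assumed about the local structure of the action.

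\begin{defn}
A finite $p$-group $G$ has the \emph{pulling back property} if $f^G$ is surjective for every $G$-map $f:M\to N$ of degree prime to $p$ between closed $G$-manifolds of equal dimension, with $N$ connected.
\end{defn}

\begin{thm}\label{main}
A finite abelian $p$-group has the pulling back property if and only if it is the product of a cyclic group and an elementary abelian group.
\end{thm}

The condition says that $pG$ is cyclic, or equivalently that $G$ does not map onto $\Z/p^2\times\Z/p^2$. Its sufficiency is proved in Section \ref{positive}. Its necessity follows from the next statement, in which $S^V=V\cup\{\infty\}$.

\begin{thm}\label{counter}
Let $G$ be a finite abelian $p$-group which maps onto $\Z/p^2\times\Z/p^2$. There are a closed connected manifold $M$ with an effective continuous $G$-action, a complex representation $V$, and a $G$-map $f:M\to S^V$ of degree one with $f(M^G)\subset\{\infty\}$.
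\end{thm}

Thus $f^{-1}(V)$ is a $G$-manifold without fixed points which maps properly and with degree one to $V$. These examples are built from wild actions. We make no claim about PL, locally linear or $G$-ANR actions of the groups in Theorem \ref{counter}.

In \cite{HP}, a complex oriented ring spectrum $E$ is called \emph{$G$-sensitive} if $E^*(BG)$ does not become zero on inverting the Euler classes of all complex representations without fixed vectors. The conjecture made there asserts that some $E$ orients all closed oriented manifolds and is $G$-sensitive for all finite abelian $p$-groups. The proposed candidate is topological bordism $\MS$, which is shown there to be sensitive for cyclic and for elementary abelian groups. These turn out to be the only cases.

\begin{thm}\label{sens}
Let $G$ be a finite abelian $p$-group which is neither cyclic nor elementary abelian. If every closed oriented topological manifold is orientable with respect to the complex oriented ring spectrum $E$, then $E$ is not $G$-sensitive.
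\end{thm}

So $\Z/p^2\times\Z/p$ has the pulling back property, although no such theory is sensitive for it.

Theorems \ref{counter} and \ref{sens} rest on one relation in the bordism ring of continuous $\Z/p$-actions. After inverting Euler classes, a manifold of dimension $2p-2$ with trivial action and signature prime to $p$ becomes divisible by $p$. We set up the bordism theory in Section \ref{bordism}, prove the relation in Section \ref{wild}, and deduce the two theorems in Section \ref{examples}.

\section{Bordism of continuous actions}\label{bordism}

Let $G$ be a finite abelian $p$-group and $X$ a pointed $G$-space. A \emph{cycle} in $X$ is a $G$-map $(M,\partial M)\to(X,*)$, where $M$ is a compact $G$-manifold. It \emph{bounds} if it extends over a compact $G$-manifold whose boundary is the union, along $\partial M$, of $M$ and a $G$-manifold that is mapped to $*$. The bordism classes form groups $\Omega^G_n(X)$ with external products; gluing requires only nonequivariant collars. The cylinder $M\times I$ shows that an invariant piece of codimension zero which is mapped to $*$ can be discarded from a cycle. In analogy with the smooth theory of tom Dieck \cite{tD}, put
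\[
R^G_n(X)=\Z_{(p)}\otimes\operatorname{colim}_V\,\Omega^G_{n+|V|}(S^V\wedge X).
\]
Here $V$ runs through the complex representations, $|V|$ is the real dimension, and the maps are products with the cycles $D(V)\to S^V$. Although transversality is not available, we have

\begin{lem}
$R^G_*$ is a reduced homology theory on pointed $G$-complexes, with suspension isomorphisms for all complex representations.
\end{lem}

\begin{proof}
Homotopy invariance is clear. The suspension isomorphisms are part of the definition, and the one for $\C$ shows that ordinary suspension is bijective.

Let $A\subset X$, and let $z:M\to X$ be a cycle which bounds a map $Z\to X\cup CA$. Attach the cone $M\times I\to CX$ on $z$ to $Z$. This gives a cycle in $CX\cup CA$, which we map to $CX\cup CX=\Sigma X$. Collapsing either cone of $\Sigma X$ changes its class at most by a sign. One collapse leaves the suspension of $z$, and the other leaves a cycle $Z\to\Sigma A\to\Sigma X$. So $\Sigma z$ comes from $\Sigma A$. Applying this to $S^V\wedge X$ gives exactness.
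\end{proof}

In particular $R^G_*$ is defined on finite $G$-spectra, such as the Moore spectra $\Sp/p^n$. We write $R^G_*$ for the graded commutative ring $R^G_*(S^0)$. Group homomorphisms induce ring maps (restriction and inflation). The point $0\in S^W$ represents a class $e(W)\in R^G_{-|W|}$, written $x_\chi$ if $W$ is a character $\chi$. It vanishes if $W^G\ne0$. By an \emph{Euler class} we mean $e(W)$ with $W^G=0$, and an element killed by an Euler class is called \emph{Euler torsion}. The cofibration $S(W)_+\to S^0\to S^W$ gives an exact sequence
\begin{multline}\label{gysin}
R^G_n(S(W)_+\wedge X)\to R^G_n(X)\xrightarrow{e(W)}R^G_{n-|W|}(X)\\
\xrightarrow{\ \partial\ }R^G_{n-1}(S(W)_+\wedge X),
\end{multline}
where $\partial$ is the product with $S(W)$. We need three further facts.

\medskip
(a) For the trivial group, transversality \cite{KS} gives $R^1_*=\Omega^{\mathrm{STOP}}_*\otimes\Z_{(p)}$. This vanishes in negative degrees and in degree $1$. Restriction to the trivial group therefore defines a ring map $\deg:R^G_*\to\Z_{(p)}$, which is the mapping degree on $R^G_0$ and is zero in other degrees. Similarly we have $\deg:R^G_0(\Sp/p^n)\to\Z/p^n$.

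(b) For $G'<G$, induction $R^{G'}_*(X)\to R^G_*(G/G'_+\wedge X)$ is an isomorphism. A left inverse is given by restricting to $G'$ and projecting to the summand of the trivial coset. For surjectivity, embed $G/G'$ in a representation $V$. Compose a cycle $M\times D(V)\to G/G'_+\wedge X\wedge S^V$ with the self-map of the target which, on the summand of a coset, collapses $S^V$ onto a small ball around that coset. This self-map is $G$-homotopic to the identity. After discarding what is mapped to $*$, the new cycle is induced from $G'$.

(c) Let $S$ be a closed smooth free $G$-manifold, and let $E$ be $\MS_{(p)}$ or $H\Z_{(p)}$. Passing from $M$ to $S\times_GM$ and using the Thom isomorphism gives a map of homology theories
\[
\beta:R^G_n(X)\to\widetilde E_{n+\dim S}(S_+\wedge_GX).
\]
For $X=S^0$ the target is $E^{-n}(S/G)$. The map $\beta$ respects multiplication by Euler classes and by manifolds with trivial action. On $R_0^G$, its restriction to a point of $S/G$ is $\deg$. We always take for $S$ a product of large spheres, so that $S/G$ approximates $BG$.

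\begin{lem}\label{divide}
Let $G$ be cyclic, let $x$ be the Euler class of a faithful character $\omega$, and let $X$ be $S^0$ or $\Sp/p^n$. Every element of $R^G_i(X)$ with $i\le-2$ is divisible by $x$. So is every $a\in R^G_0(X)$ with $\deg a=0$.
\end{lem}

\begin{proof}
The circle $S(\omega)$ has one free cell in each of the dimensions $0$ and $1$. By (b) there is an exact sequence
\[
R^1_{i+1}(X)\to R^G_{i+1}(S(\omega)_+\wedge X)\to R^1_i(X).
\]
For $i\le-2$ both outer groups vanish. For $i=0$ the first vanishes, and $\partial a$ maps to $\pm\deg a$ in the last. Now use \eqref{gysin}.
\end{proof}

\begin{lem}\label{difference}
If $\chi\neq\psi$ are characters of $G=\Z/p\times\Z/p$, then $x_\chi-x_\psi=x_{\chi/\psi}\,z$ with $\deg z$ a unit.
\end{lem}

\begin{proof}
Over $S(\chi/\psi)$, the product bundles with fibres $\chi$ and $\psi$ are equivariantly isomorphic. Hence $\partial x_\chi=\partial x_\psi$, and $z$ exists by \eqref{gysin}. Applying $\beta$ gives $c_1(\chi/\psi)=\deg z\cdot c_1(\chi/\psi)$ in $H^2(BG;\Fp)$, so $\deg z\equiv1$ modulo $p$.
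\end{proof}

\section{A wild bordism}\label{wild}

Let $H=\Z/p\subset S^1$, let $\omega$ be the standard character and $x=x_\omega$. Put $\Phi_*=R^H_*[x^{-1}]$.

\begin{thm}\label{relation}
There is a closed manifold $v$ of dimension $2p-2$, with trivial action and signature prime to $p$, whose class in $\Phi_*$ is divisible by $p$.
\end{thm}

Put $j=2q=2p-2$, so that $4\mid j$. Fix a large even number $d$, and let $V=d\omega$ and $L=S(V)/H$. The lens space $L$ has dimension $n=2d-1$.

Let $Z$ be a compact $H$-manifold with free action on $\partial Z$. For large $k$ there is an $H$-map $(Z,\partial Z)\to(D(k\omega),S(k\omega))$, unique up to homotopy after increasing $k$. Dividing this cycle by $x^k$ defines $[Z]\in\Phi_{\dim Z}$. This class is invariant under bordisms with free action on the remaining part of the boundary. In particular, free pieces of $Z$ can be discarded. We have $[D(V)]=x^{-d}$.

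Let $\widetilde{\TOP}(L)$ be the group of block homeomorphisms of $L$. An element of $\pi_{j-1}\widetilde{\TOP}(L)$ is a pseudo-isotopy class of homeomorphisms $\varphi$ of $D^{j-1}\times L$ relative to the boundary. Lift $\varphi$ to $D^{j-1}\times S(V)$ and extend it over $D^{j-1}\times D(V)$ by the Alexander trick. Extending further by the identity, we get an $H$-homeomorphism $\hat\varphi$ of $S^{j-1}\times D(V)$. For compact manifolds $F_1,F_2$ with boundary $S^{j-1}$ put
\[
[F_1,\varphi,F_2]=\big[F_1\times D(V)\cup_{\hat\varphi}-F_2\times D(V)\big]\in\Phi_{j+2d}.
\]
Pseudo-isotopies can be coned off in the same way, so this depends only on the class of $\varphi$. The usual cut and paste bordism shows that
\begin{equation}\label{paste}
[F_1,\varphi,F_2]+[F_2,\varphi',F_3]=[F_1,\varphi'\varphi,F_3].
\end{equation}
Hence $\mu(\varphi)=[D^j,\varphi,D^j]$ is a homomorphism.

We recall some surgery theory \cite{Wa,KS,WW}, with all groups localized at $p$. Let $\cS_i$ be the simple structure set of $L\times D^i$ relative to the boundary. It is $\pi_i$ of the structure space $\cS(L)$. Up to components there is a fibration $\operatorname{Aut}(L)\to\cS(L)\to B\widetilde{\TOP}(L)$, where $\operatorname{Aut}$ denotes self-equivalences. It gives a homomorphism
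\[
\sigma:\cS_j\to\pi_{j-1}\widetilde{\TOP}(L).
\]
Geometrically, the s-cobordism theorem identifies the source of a structure $\theta$ with $L\times D^j$, and $\sigma(\theta)$ is the resulting homeomorphism of the boundary.

By Sullivan's theorem \cite{MM}, the normal invariants are $\cN_i=\pi_i\operatorname{Map}(L,\mathrm G/\TOP)=KO^{-i}(L)$. We call an element of $\cN_j$ \emph{constant} if it comes from $\pi_j(\mathrm G/\TOP)$. As $d$ is even, $\cN_{j-1}=0$. Moreover $\cN_{j+1}$ is generated by the top cell, and so injects into the surgery obstruction group. The odd $L$-groups of $\Z H$ vanish. It follows that $\cS_{j-1}=\cS_{j+1}=0$ and that $\cS_j\to\cN_j$ is onto.

By the calculation in \cite{BMNR} (compare \cite{MR}), $\cS_j$ is a free $\Z_{(p)}$-module of rank $(p+1)/2$. On the other hand $KU^0(L)=R(H)/(1-\omega)^d$, and $(1-\omega)^p\in pR(H)$. So $\cN_j/p=RO(H)/p$, which also has dimension $(p+1)/2$. Therefore
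\begin{equation}\label{modp}
\cS_j/p\to\cN_j/p\quad\text{is an isomorphism.}
\end{equation}

\begin{lem}\label{constant}
If $\theta\in\cS_j$ has constant normal invariant, then $\sigma(\theta)$ is divisible by $p$.
\end{lem}

\begin{proof}
Let $Y=S^{j-1}\cup_pe^j$, and let $b\in\widetilde{KU}{}^0(Y)=\Z/p$ be the pullback of the Bott class of $S^j$. By Adams \cite[IV]{Ad}, there is a map $a:S^{2r}\wedge Y\to S^{2r}$ whose degree in $K$-theory is $b$. Let $H$ permute the factors of $a^{\wedge p}$, and restrict this map to the diagonal $Y\subset Y^{\wedge p}$. We obtain a stable $H$-map $a':Y\to S^0$ whose map on fixed points is $a$.

The degree of $a'$ in equivariant $K$-theory is Atiyah's power operation \cite{At} applied to $b$. By naturality for $Y\to S^j$, it equals
\[
b\cdot\prod_{i=1}^{p-1}(1-\omega^i)^{p-1}.
\]
This is zero, since $(p-1)^2\geq p$. Hence $\kappa=a-a'$ is a stable $H$-map $Y\to S^0$ which is null on fixed points and has $K$-theory degree $b\cdot1$.

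For large $d$, such a map is of the form $S^g-\mathrm{id}$. Here $g$ is a based family of $H$-self-equivalences of $S(V)$, parametrized by $Y$, and $S^g$ is its suspension, a family of self-maps of $S^V$. Indeed, the cofibration $S(V)_+\to S^0\to S^V$ shows that $\kappa$ comes from a stable $H$-map $Y\wedge\Sigma S(V)_+\to S^V$, and Freudenthal's theorem applies fibrewise over $L$ (cf.\ \cite{BS}).

The family $g$ descends to $\bar g:Y\to\operatorname{Aut}(L)$. Since $TL\oplus\R=S(V)\times_HV$, it is covered by bundle maps. So its normal invariant comes from $\operatorname{Map}(L,\mathrm{SG})$. Up to inversion, it is the unit of stable cohomotopy by which $\bar g$ multiplies the Spivak collapse map of $L$. This collapse map corresponds to the connecting map $c:S^V\to\Sigma S(V)_+$, and $\Sigma g\circ c=c\circ S^g$. The unit is therefore $1+\kappa$, restricted to $Y\times L$. The composite of $\mathrm{SG}\to\mathrm G/\TOP$ with Sullivan's equivalence is the degree in $KO$-theory \cite{MM}. Hence the normal invariant of $\bar g$ generates the constant classes in $\cN_j/p$.

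Now $[Y,\cS(L)]=\cS_j/p$, because $\cS_{j-1}=0$. By \eqref{modp}, $\theta$ is modulo $p$ a multiple of the image of $\bar g$. So it maps to zero in $[Y,B\widetilde{\TOP}(L)]$, which contains $\pi_{j-1}\widetilde{\TOP}(L)/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relation}]
\emph{Step 1: a knot.} Modulo $p$, the form $E_8\oplus E_8$ has determinant $1$ and rank $16$, so it is hyperbolic. The change of basis has determinant $\pm1$ and lifts to $GL_{16}(\Z)$. We can therefore write $E_8\oplus E_8=A+A^T$ with $A=A_0+pA_1$, where $A_0$ is congruent over $\Z$ to $\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$. Over $\Lambda=\Z[t^{\pm1}]$ we have
\[
tA+A^T=U+pU',\qquad U=tA_0+A_0^T\in GL_{16}(\Lambda).
\]
By Levine's realization theorem \cite{Le}, there is a simple knot $S^{j-1}\subset S^{j+1}$ with Seifert matrix $S$-equivalent to $A$. (For $j=4$ this uses that the signature is $16$.) Its exterior $X$ has fundamental group $\Z$. The reduced homology of its universal cover is $\mathfrak A=\operatorname{coker}(U+pU')$, concentrated in degree $q$.

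Let $\nu\in\Z H$ be the sum of the group elements. There is an exact sequence
\begin{equation}\label{resolution}
0\to(\Lambda H)^{16}\xrightarrow{U+\nu U'}(\Lambda H)^{16}\to\mathfrak A\to0,
\end{equation}
with $H$ acting trivially on $\mathfrak A$. To see this, note that every element of the cokernel is a multiple of $\nu$, because $U$ is invertible. So $H$ acts trivially on the cokernel, which is then $\mathfrak A$. The determinant is nonzero at each character of $H$, which gives injectivity.

\emph{Step 2: surgery.} The usual homology equivalence $X\to D^j\times S^1$ is a degree one normal map and a homeomorphism on the boundary. Multiply it by $L$. The surgery kernel of the product is $\mathfrak A$ in each of the degrees $q$ and $q+n$. Do surgery on $16$ spheres of dimension $q$ and then on $16$ spheres of dimension $q+1$, as prescribed by \eqref{resolution}. Let $B$ be the trace and $X'$ its new end.

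The kernel of $B$ vanishes below degree $q+n$, and $B$ is obtained from $X'$ by attaching cells of dimension at least $q+n$. So the kernel of $X'$ vanishes below degree $q+n-1$. This is beyond the middle dimension, and by Poincar\'e duality $X'\to D^j\times S^1\times L$ is a homotopy equivalence.

Let $\widetilde B$ be the $H$-cover of $B$ and put
\[
N=X\times D(V)\cup_{X\times S(V)}\widetilde B.
\]
By \eqref{resolution}, the handles of $\widetilde B$ kill precisely the homology $\mathfrak A$ of the universal cover of $X$. Hence $N\simeq S^1$.

\emph{Step 3: closing up.} By the Shaneson--Ranicki splitting \cite{Ra}, the structure set of $D^j\times S^1\times L$ is $p$-locally $\cS_j\oplus\cS_{j+1}=\cS_j$, whatever the decoration. So for some $k$ prime to $p$, the $k$-fold multiple of $X'$ is h-cobordant to $\theta\times S^1$, where $\theta$ is a simple structure on $L\times D^j$.

Place $k$ copies of the construction side by side in $D^j$, and add this h-cobordism to $B$. We keep the notation. Now $X$ is the exterior of a knot of signature $\pm16k$, we still have $N\simeq S^1$, and $X'=\theta\times S^1$. The normal invariant of $\theta$ is constant, since that of $X'$ is pulled back from $D^j\times S^1$.

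Let $\varphi=\sigma(\theta)$. We identify $X'$ with $D^j\times L\times S^1$, and use $\hat\varphi\times\mathrm{id}$ on $\partial X\times D(V)$. This gives an $H$-homeomorphism $\partial N\cong\partial(D^j\times D(V))\times S^1$. Form the closed $H$-manifold
\[
T=N\cup\big(D^j\times D(V)\times S^1\big).
\]
It has fundamental group $\Z$. Its universal cover $\widetilde T$ is a union of two contractible manifolds along $S^{j+n}\times\R$, and hence has the homotopy type of $S^{j+n+1}$. By the fibering theorem \cite{BL,KS} and the Poincar\'e conjecture, $\widetilde T$ is homeomorphic to $S^{j+n+1}\times\R$. So its two ends can be filled in by points to give a sphere, and the action of $H$ extends continuously to this sphere.

\emph{Step 4: the relation.} The maps to $S^1$ on the three pieces of $T$ combine to an invariant map $T\to S^1$. We make it transverse to a point, first on $X$ and then on $B$. The preimage of this point is
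\[
P=F\times D(V)\,\cup\,(\text{a free piece})\,\cup\,D^j\times D(V),
\]
where $F$ is a Seifert surface. A lift of $P$ separates the two ends of $\widetilde T$. The part on one side, together with its end point, is a compact $H$-manifold with boundary $P$. Thus $[P]=0$.

Discarding the free piece gives $[F,\varphi,D^j]=0$. Let $v=F\cup D^j$, which has signature $\pm16k$. By \eqref{paste} we get $v\,x^{-d}+\mu(\varphi)=0$. Finally, $\mu(\varphi)$ is divisible by $p$ by Lemma \ref{constant}.
\end{proof}

\begin{cor}\label{key}
There are $m\ge1$ and $u\in R^H_0$, with $\deg u$ a unit, such that
\[
v\,x^{m+p-1}=p\,x^mu\quad\text{in }R^H_*.
\]
\end{cor}

\begin{proof}
By Lemma \ref{divide}, every element of $\Phi_0$ comes from $R^H_0$. So Theorem \ref{relation} gives $u$ and $m$.

Apply $\beta$ and Sullivan's orientation $\MS\to KU_p$, which sends $v$ to its signature \cite{MM}. In the limit over lens spaces we obtain an equation in $KU_p^0(BH)=R(H)\otimes\Z_p$. Evaluate it at a generator of $H$. In $\Z_p[\zeta]$, with $\zeta$ a primitive $p$-th root of unity, it says that $p\,u(\zeta)$ is a unit times $(\zeta-1)^{p-1}$. Hence $u(\zeta)$ is a unit. It is congruent to $\deg u$ modulo $\zeta-1$.
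\end{proof}

\section{Counterexamples}\label{examples}

Our aim is an Euler torsion element of $R^G_0$ whose degree is a unit. For groups of rank two, Corollary \ref{key} gives such an element up to a factor $p$. For $\Z/p^2$ it gives one modulo each power of $p$. We will combine these two facts.

\begin{lem}\label{ranktwo}
For $G=\Z/p\times\Z/p$ there is $u\in R^G_0$ such that $\deg u$ is a unit and $pu$ is Euler torsion.
\end{lem}

\begin{proof}
Let $A$ be the commutative ring $R^G_{\rm even}$, and let $\mathfrak m$ be the kernel of $\deg$ modulo $p$. Let $A'$ be obtained from $A_{\mathfrak m}$ by inverting the Euler classes. It suffices to show that $p=0$ in $A'$. For then $pa$ is Euler torsion for some $a\notin\mathfrak m$, and we take for $u$ the component of $a$ in $R_0^G$.

Inflate Corollary \ref{key} along a nontrivial character $\chi:G\to H$. This gives $v\,x_\chi^{p-1}=p\,u_\chi$ in $A'$, where all the $u_\chi$ have the same unit degree. So $p$ annihilates the elements $u_\chi x_\psi^{p-1}-u_\psi x_\chi^{p-1}$.

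If $p\ne0$ in $A'$, there is a prime $\mathfrak p\subset\mathfrak m$ of $A$ which contains these elements and no Euler class. Choose a valuation ring dominating $(A/\mathfrak p)_{\mathfrak m}$, and fix $\psi\neq1$. In the field of fractions we have $(x_\chi/x_\psi)^{p-1}=u_\chi/u_\psi$, which is a unit with residue $1$. Thus all $x_\chi/x_\psi$ are units with residue in $\Fp^\times$. Two distinct nontrivial characters $\chi,\chi'$ give the same residue. By Lemma \ref{difference}, $x_{\chi/\chi'}/x_\psi$ then has residue $0$, which is a contradiction.
\end{proof}

\begin{lem}\label{nilpotent}
Let $G=\Z/p^2\times\Z/p^2$, and let $e$ be the product of the $x_\chi$ over all characters of order $p^2$. There is $u\in R^G_0$ such that $\deg u$ is a unit and $pue$ is nilpotent.
\end{lem}

\begin{proof}
Each subgroup $G'\supset pG$ maps onto $\Z/p\times\Z/p$. By inflation, Lemma \ref{ranktwo} gives $u_{G'}\in R^{G'}_0$ of unit degree such that $pu_{G'}$ is Euler torsion. We may assume that $u_{G'}$ is represented by a cycle $M\to S^V$. The coinduced cycle $\operatorname{Map}_{G'}(G,M)\to S^{\operatorname{Ind}V}$ restricts on $G'$ to a power of $u_{G'}$, since $G$ is abelian. Let $u$ be the product of these coinduced classes, and put $a=pue$.

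If $G'\not\supset pG$, some character of order $p^2$ is trivial on $G'$, so $e$ restricts to zero. Hence the restriction of $a$ to every subgroup $G'$ is either zero or Euler torsion.

We show by induction on $G'$ that this restriction is nilpotent. By \eqref{gysin} it comes from $R^{G'}_*(S(W)_+)$ for some $W$ with $W^{G'}=0$. The finite complex $S(W)$ has only proper isotropy groups. By (b) and the inductive hypothesis, $a$ acts nilpotently on its homology. This proves the claim.
\end{proof}

\begin{lem}\label{cyclic}
Let $K=\Z/p^2$. For each $n\ge1$ there is an Euler torsion element $s_n\in R^K_0(\Sp/p^n)$ with $\deg s_n=1$.
\end{lem}

\begin{proof}
Regard $H\subset K\subset S^1$. Let $x$ be the Euler class of the standard character $\omega$, and let $y$ be that of $\lambda=\omega^p$. Note that $S(\lambda)=S^1/H$.

Fix an extension of the regular representation of $H$ to $S^1$. An $H$-cycle $M\to S^V$ then gives a $K$-cycle $S^1\times_HM\to S(\lambda)_+\wedge S^V$. This defines a homomorphism $\iota:R^H_*\to R^K_{*+1}(S(\lambda)_+)$. For $a=v\,x^{m+p-1}\in R^K_{-2m}$, Corollary \ref{key} yields
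\[
\partial a=\iota(a|_H)=p\,c,\qquad c=\iota(x^mu).
\]

Let $Q$ be the homotopy pushout of the stable maps $p:S^0\to S^0$ and $S^0\to S^\lambda$. There are cofibre sequences
\[
S^0\to Q\to\Sigma S(\lambda)_+\qquad\text{and}\qquad S^\lambda\to Q\to\Sp/p.
\]
There is also a map $Q\to S^\lambda$ which is the inclusion on $S^0$ and is $p$ on $S^\lambda$. The first sequence shows that $Q$ is the homotopy pullback of $S^\lambda\to\Sigma S(\lambda)_+$ and of multiplication by $p$ on $\Sigma S(\lambda)_+$. So the pair $(a,c)$ lifts to $\hat a\in R^K_{2-2m}(Q)$. Its image $z\in R^K_{2-2m}(\Sp/p)$ satisfies $yz=a$ in $R_*^K(\Sp/p)$. By Lemma \ref{divide} we can write $z=x^{m-1}s$.

Inflating Corollary \ref{key} along $\lambda$ shows that $v\,y^{m+p-1}$ is divisible by $p$. Hence $y^{m+p}x^{m-1}s=0$, and $s$ is Euler torsion.

Suppose that $\deg s=0$, and apply $\beta$ with $E=H\Z_{(p)}$. Then $\beta(z)=0$, so $\beta(\hat a)$ comes from $S^\lambda$, that is, from a class $h\in H^{2m}(BK;\Z)=\Z/p^2$. We have $ph=\beta(a)=0$, since $v$ has positive dimension. So $h$ is divisible by $p$, and hence so is $\beta(c)=\partial h$. But $\beta(c)$ is a cohomology class on $S(\lambda)\times_KEK$ whose restriction to the fibre $BH$ over a point of $S(\lambda)/K$ is $\deg u\cdot c_1(\omega)^m$. This generates $H^{2m}(BH;\Z)=\Z/p$, a contradiction. Thus a multiple of $s$ serves as $s_1$.

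To pass from $n$ to $n+1$, let $D=\bigcup_kS(k\lambda)$. Every finite $K$-complex without fixed points maps to $D$, uniquely up to homotopy. So $R^K_*(D_+\wedge\Sp/p^n)$ maps onto the Euler torsion in $R^K_*(\Sp/p^n)$, and it has a product induced by the multiplication of $\Sp/p^n$.

Let $\delta$ be the Bockstein with integral values, and let $r$ be reduction modulo $p$. Then $r$ is multiplicative, and in $R^K_*(D_+\wedge\Sp/p)$ we have $r\delta(ww')=\delta(w)r(w')+r(w)\delta(w')$ for classes of even degree \cite{Ok}. For $w$ in dimension zero put $w^k=w\cdot w^{k-1}$. Since $\delta(w)$ is an integral class, induction gives $r\delta(w^k)=k\,\delta(w)\,r(w^{k-1})$, with no need for associativity of $\Sp/p^n$. Hence $r\delta(w^p)=0$, which means that $w^p$ lifts to $\Sp/p^{n+1}$. Apply this to a preimage $w$ of $s_n$ and multiply by a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
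First let $G=\Z/p^2\times\Z/p^2$. Let $I\subset R^G_*$ be the ideal of Euler torsion. By Lemma \ref{nilpotent} there is $n$ such that $(ue)^n$ lies in the ideal $J$ of elements killed by $p^n$. Note that $J$ is the image of $\delta:R^G_{*+1}(\Sp/p^n)\to R^G_*$.

Let $\chi$ be a character of order $p^2$. By Lemma \ref{divide}, $1-s_n$ is divisible by $x$. Inflating along $\chi:G\to K$, we get $1=s+x_\chi z$ in $R^G_*(\Sp/p^n)$, where $s$ is Euler torsion. For any $w$ it follows that $\delta(w)=\delta(ws)+x_\chi\delta(wz)$. Thus $J\subset I+x_\chi J$, and by iteration
\[
(ue)^n\in I+x_\chi^kR^G_*\quad\text{for all }k.
\]
Multiply these relations over all $c$ characters of order $p^2$, with $k=nc+1$. We find that $u^{nc}e^{nc}-e^{nc+1}a\in I$ for some $a$. As $e$ is an Euler class, $u^{nc}-ea\in I$. This element of $R^G_0$ has unit degree.

By \eqref{gysin}, a multiple of it by an integer prime to $p$ is represented by a cycle $M\to S^V\wedge S(W)_+$ with $W^G=0$. The base point is the only fixed point of the target. So the composite $f:M\to S^V$ has degree prime to $p$ and sends $M^G$ to $\infty$. Double $M$ and map the second half to $\infty$. Now $M$ is closed.

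For general $G$, pull this example back along the surjection. Then multiply $M$ by the sphere of the complex regular representation and suspend $f$ accordingly. Now every component contains points with trivial isotropy. Components which are not invariant contribute multiples of $p$ to the degree, so we may replace $M$ by one invariant component. Composing with a based self-map of $S^V$, suspended from the trivial summand, we arrange that $\deg f\equiv1$ modulo $|G|$. Changing $f$ on free orbits of small balls makes the degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sens}]
The group $G$ maps onto $\Z/p\times\Z/p$ and onto $\Z/p^2$. Inflating Lemmas \ref{ranktwo} and \ref{cyclic} gives Euler classes $e',e''$ with $pue'=0$ and $s_1e''=0$. Apply $\beta$ with values in $\MS_{(p)}^*(S/G)$. By the skeletal filtration, multiplication by $\beta(u)$ is bijective, and so is multiplication by $\beta(s_1)$ on the theory with coefficients modulo $p$. Hence $pe'=0$ and $e''$ is divisible by $p$. So $e(W)=e'e''$ vanishes in $\MS^*_{(p)}(S/G)$ for every $S$. On a finite skeleton $Y$ of $BG$, the class $e(W)$ is killed by a power of $p$. It therefore vanishes in $\MS^*(Y)$.

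This means that the zero section $Y_+\to Y^W\to\Sigma^{|W|}\MS$ is null. A null-homotopy lies in the Thom spectrum of an oriented topological bundle $\eta$ over a finite complex $Z$. We claim that $\eta$ is $E$-orientable. Indeed, $Z$ is a homotopy retract of a closed stably parallelizable manifold $Z'$. The fibrewise one-point compactification of $\eta$ over $Z'$ is a closed oriented manifold, and its tangent bundle restricts stably to $\eta$ on the zero section.

Composing with a Thom class of $\eta$, we see that the Euler class of $W$ for some $E$-orientation vanishes in $E^*(Y)$. Two orientations differ by a unit. So $e(W)\in E^*(BG)$ vanishes on all skeleta. It lies in the $\lim^1$ term of the Milnor sequence, and its square is zero.
\end{proof}

\section{Iterated localization}\label{positive}

It remains to prove the sufficiency in Theorem \ref{main}. Let $pG$ be cyclic, with subgroups $1=C_0<C_1<\dots<C_k=pG$. Let $f:M\to N$ be a $G$-map and $y\in N^G-f(M^G)$. We have to show that $p$ divides $\deg f$. After multiplying by a circle, we may assume that the dimension is even.

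We write $X_G$ for the Borel construction. Unless other coefficients are shown, $H^*$ is \v Cech cohomology with coefficients in $\Fp$. The theories $KU$ and $ku$ are now $p$-complete; on compact spaces we use the $p$-completions of their \v Cech extensions. By Smith theory \cite{Bo}, the fixed set of a subgroup in $M$ or $N$ has finitely many components. These are orientable $\Fp$-cohomology manifolds of even dimension with finite cohomology.

Embed $M$ in a complex representation $W$. For a component $F$ of $M^{C_i}$, let $u_F\in H^*(W^{C_i},W^{C_i}-F)$ be Alexander dual to a fundamental class. For $\gamma\in H^*(F)$ and $z\in H^*(W^{C_i},W^{C_i}-F)$, let $\langle\gamma,z\rangle$ be the image of $\gamma z$ in the cohomology of $W^{C_i}$ relative to the complement of a large ball. Thus $\langle\gamma,u_F\rangle$ is the value of $\gamma$ on $F$. We use the same notation equivariantly and for other theories.

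Let $\tau_i\in H^*(M^{C_i})$ be the pullback of a generator of $H^*(N^{C_i},N^{C_i}-y)\cong\Fp$. Both $\tau_i$ and $u_F$ extend canonically to equivariant classes for the subgroup of $G/C_i$ that preserves $F$.

Our substitute for a normal bundle is the following class $\xi$. Let $l>1$ generate $(\Z/p^2)^\times$. Let $\rho^l$ be the stable cannibalistic class, which is $(\eta^l-1)/l(\eta-1)$ on a line bundle $\eta$.

\begin{lem}\label{xi}
There are a Thom class $U\in KU^0((W,W-M)_G)$ and a class $\xi\in KU^0(M_G)$ such that $\psi^lU=l^c\rho^l(\xi)\,U$, where $2c$ is the codimension of $M$.
\end{lem}

\begin{proof}
For closed free $G$-manifolds $S$, the submanifolds $S\times_GM\subset S\times_GW$ have stable normal microbundles. Their Sullivan orientations are compatible and give a Thom class $U$, as in \cite[Section 4]{HP}. Write $\psi^lU=l^c\vartheta U$, where $\vartheta:M_G\to BU_\otimes$.

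Split the $p$-completion of $BU$ as $B_0\times B_1$, where $B_0$ carries the groups $\pi_{2i}$ with $(p-1)\mid i$. Consider the map
\[
B_0\times B_1\to BU_\otimes,\qquad(\xi,\eta)\mapsto\rho^l(\xi)\cdot\psi^l(1+\eta)/(1+\eta).
\]
On $\pi_{2i}$ it is multiplication by $l^i-1$ if $(p-1)\nmid i$. Otherwise it is multiplication by $\pm(l^i-1)/i$ times the $i$-th Bernoulli number \cite[II]{Ad}. These numbers are $p$-adic units, so the map is an equivalence. Write $\vartheta$ in this form and replace $U$ by $U/(1+\eta)$.
\end{proof}

Let $F$ be a component of $M^{C_i}$. On $F\times BC_i$ we have $\xi=\sum_\chi\xi_\chi\otimes\chi$, where $\chi$ runs through the characters of $C_i$ and $\xi_\chi\in KU^0(F)$. Let $\cC(F)\subset H^*(F)$ be the subring generated by the Chern classes of the $\xi_\chi$.

If $F$ is $G$-invariant, the $\xi_\chi$ extend to $F_{G/C_i}$. Indeed, Borel $K$-theory of a compact $G$-space is $p$-completed equivariant $K$-theory \cite{AS}, since Euler classes are nilpotent modulo $p$. Hence $KU^0(F_G)$ is free over $KU^0(F_{G/C_i})$, on chosen extensions of the characters $\chi$ to $G$.

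\begin{prop}\label{numbers}
If $F$ is a $G$-invariant component of $M^{C_i}$, then $\langle\gamma\tau_i,u_F\rangle=0$ for all $\gamma\in\cC(F)$.
\end{prop}

For $i=0$ and $\gamma=1$, this says that $f$ has degree divisible by $p$ on every invariant component of $M$. The other components contribute multiples of $p$. So the proposition completes the proof of Theorem \ref{main}.

For $i\geq 1$ let $A=C_i/C_{i-1}$, let $t$ generate $H^2(BA)$, and put $\hat H^*=H^*(BA)[t^{-1}]$. Let $F'$ be the component of $M^{C_{i-1}}$ containing $F$. The $A$-equivariant class $u_{F'}$ restricts to a class
\[
u_{F'}|_F\in H^*(W^{C_i},W^{C_i}-F)\otimes\hat H^*.
\]
By the localization theorem \cite{AP} and duality, it generates this module over $H^*(F)\otimes\hat H^*$. Hence
\begin{equation}\label{unit}
u_{F'}|_F=\varepsilon\,u_F\quad\text{for a unit }\varepsilon\in H^*(F)\otimes\hat H^*.
\end{equation}
For a smooth action, $\varepsilon$ is a characteristic class. The next lemma is the substitute for this fact.

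\begin{lem}\label{local}
If $\langle\gamma\tau_i,u_F\rangle=0$ for all $\gamma\in\cC(F)$, then $\langle\gamma\tau_i,u_{F'}|_F\rangle=0$ for all $\gamma\in\cC(F)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{numbers}]
We use descending induction on $i$. For $i=k$ the group $G/C_k$ is elementary abelian. The class $\gamma\tau_k$ extends equivariantly, and the extension vanishes on $F^G$ because $y\notin f(M^G)$. By the localization theorem it is killed by an Euler class. The same is then true of $\langle\gamma\tau_k,u_F\rangle\in H^*(B(G/C_k))$. In this ring Euler classes are not zero divisors, so the element vanishes. Now restrict to a point.

Next let $F'$ be an invariant component of $M^{C_{i-1}}$, and let $\gamma\in\cC(F')$. Extend $\gamma$ to a $G/C_{i-1}$-equivariant class by means of the extended $\xi_\chi$. Up to a unit of $\hat H^*$, the $A$-equivariant class $\langle\gamma\tau_{i-1},u_{F'}\rangle$ equals
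\[
\sum_F\langle(\gamma\tau_{i-1})|_F,u_{F'}|_F\rangle,
\]
where $F$ runs through the components of $(F')^A$. Components in the same $G$-orbit give equal terms, so only the invariant ones contribute. On these, $\gamma$ restricts to an element of $\cC(F)\otimes\Fp[t]$, and $\tau_{i-1}$ restricts to $\tau_i$ times an element of $H^*(BA)$. So every term vanishes, by induction and Lemma \ref{local}. Since $H^*(BA)\to\hat H^*$ is injective, we can again restrict to a point.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $\Gamma=C_i$, with generator $g$. Let $\zeta$ be a primitive root of unity of order $|\Gamma|$, and put $\cO=\Z_p[\zeta]$. Put $\varpi=\zeta_p-1$, where $\zeta_p\in\cO$ has order $p$. Let $\bK$ be the genuine $\Gamma$-spectrum representing Borel $KU$-theory. Its homotopy Mackey functor is $R(-)\otimes\Z_p$ in even degrees and zero in odd degrees. Let $\bk$ be its connective cover (compare \cite{Ca}). We write $\Phi^\Gamma$ for geometric fixed points and $b$ for the Bott class.

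\emph{Step 1: coefficients.} We claim that
\begin{equation}\label{coeff}
\pi_*\Phi^\Gamma\bk=\cO[b/\varpi]\ \subset\ \Q_p(\zeta)[b^{\pm1}]=\pi_*\Phi^\Gamma\bK.
\end{equation}
Let $\lambda$ be a character of order $p$. Then $\Phi^\Gamma\bk$ is the colimit of the spectra $Q_m=(S^{m\lambda}\wedge\bk)^\Gamma$. The cofibre $\bK/\bk$ has homotopy only in degrees $\le-2$. So in degrees $\ge2m-1$, the spectrum $Q_m$ has the same homotopy as $(S^{m\lambda}\wedge\bK)^\Gamma\simeq\bK^\Gamma$. The fibre of $Q_m\to Q_{m+1}$ is $2m$-connective, and the image of its $\pi_{2m}$ consists of the transfers from $\ker\lambda$. Hence $\pi_{2m-1}\Phi^\Gamma\bk=0$, and $\pi_{2m}\Phi^\Gamma\bk$ is $R(\Gamma)\otimes\Z_p$ modulo these transfers, which is $\cO$. Its generator is the Thom class of $m\lambda$ divided by the Euler class, a unit multiple of $(b/\varpi)^m$. This proves \eqref{coeff}. The same calculation applies to each $C_h$ with $1\le h\le i$.

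For $0\le h\le i$, the residue map on $\pi_0$ gives a ring map $\epsilon_h:\Phi^{C_h}\bk\to H\Fp$. It is Borel equivariant for the residual action, since the source is connective. For $h\ge1$ we obtain a ring map to the Tate spectrum,
\[
\theta_h:\Phi^{C_h}\bk\to(\Phi^{C_{h-1}}\bk)^{t(C_h/C_{h-1})}\to(H\Fp)^{t(C_h/C_{h-1})}.
\]
It is $ku$-linear, where $ku$ acts on the target through $H\Fp$. On $\pi_0$ it is the residue map.

\emph{Step 2: a connective lift.} For $h\le i$, let $F_h$ be the component of $M^{C_h}$ containing $F$. Choose an invariant open neighbourhood $O$ of $F$ in $W$ such that $O\cap M^{C_h}\subset F_h$ for all $h$. Since $\Gamma$ is cyclic, there is a virtual complex representation $\alpha$ with $|\alpha^{C_h}|=|W^{C_h}|-\dim F_h$ for all $h$. Let $T$ be the smash product of $S^{-\alpha}$ with the mapping cone of $O-M\subset O$.

By Alexander duality, each $\Phi^{C_h}T$ has mod $p$ homology only in degrees $\geq0$. These spectra are bounded below, so $T/p$ is a connective $\Gamma$-spectrum. Since $\bK/\bk$ is $p$-complete with homotopy in degrees $\le-2$, it follows that $[T,\bK/\bk]^\Gamma=0$. The product of $U$ with the Thom class of $-\alpha$ therefore lifts to a map $\widetilde U:T\to\bk$.

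The class $\epsilon_h(\Phi^{C_h}\widetilde U)\in H^0(\Phi^{C_h}T)$ is $u_{F_h}$ times a locally constant function. Let $c_h\in\Fp$ be the value of this function on $F$. We have $c_0\ne0$. By construction, $\theta_h(\Phi^{C_h}\widetilde U)$ is the restriction to the fixed set of the equivariant class $\epsilon_{h-1}(\Phi^{C_{h-1}}\widetilde U)$. Near $F$ it is thus $c_{h-1}\,u_{F_{h-1}}|_{F_h}$, up to a unit of $\hat H^*$. Its component in $H^0(\Phi^{C_h}T)$ is $c_hu_{F_h}$. By \eqref{unit} and induction, all $c_h$ are nonzero.

We record two consequences. First,
\begin{equation}\label{theta}
\theta_i(\Phi^\Gamma\widetilde U)=u_{F'}|_F\quad\text{up to a unit of }\hat H^*.
\end{equation}
Second, the lowest term $z\in H^0(\Phi^\Gamma T;\cO)$ of $\Phi^\Gamma\widetilde U$ reduces to $c_iu_F\ne0$ modulo $1-\zeta$. This group is torsion free, because $H^{-1}(\Phi^\Gamma T)=0$. So $z$ is rationally nonzero.

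\emph{Step 3: the Chern character.} The spectrum $\Phi^\Gamma T$ has finite mod $p$ homology. The restriction of $\widetilde U$ to the fixed set takes values in a $p$-complete spectrum $(S^{W'}\wedge\bk)^\Gamma$ with $(W')^\Gamma=0$. We may therefore replace $\Phi^\Gamma T$ by its $p$-completion, which is finite over the $p$-adic sphere. Chern characters then take values in $H^*(\Phi^\Gamma T;\Z_p)\otimes\Q_p(\zeta)$. Up to a nonzero constant and powers of $b$, the Chern character of $\Phi^\Gamma\widetilde U$ is the class $\ch_gU$. This class is obtained by restricting $U$ to $(W^\Gamma,W^\Gamma-F)\times B\Gamma$, evaluating at $g$ and applying $\ch$.

Let $\mathcal A=\sum_m\mathcal A_m$, with $\mathcal A_m$ of degree $2m$, be the product of the multiplicative characteristic classes of the $\xi_\chi$ that belong to the power series
\[
\frac{\chi(g)e^x-1}{\chi(g)-1}\quad(\chi\ne1),\qquad\frac{e^x-1}{x}\quad(\chi=1).
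\]
Let $a>1$ be a power of $l$ with $a\equiv1$ modulo $|\Gamma|$. Then $\psi^a$ acts trivially on $R(\Gamma)$, and it acts by $a^m$ on cohomology of degree $2m$. The formula for $\rho^a$ on line bundles shows that $\ch_g\rho^a(\xi)$ is a constant times $\psi^a(\mathcal A)/\mathcal A$. By Lemma \ref{xi}, iterated, $\ch_gU/\mathcal A$ is an eigenvector of $\psi^a$. It is therefore homogeneous. Since the lowest term $z$ is nonzero, we conclude that
\begin{equation}\label{index}
\ch\Phi^\Gamma\widetilde U=z\cdot\sum_m\mathcal A_mb^m.
\end{equation}
Now $\varpi^m/(m+1)!\in\cO$ for all $m\geq 0$, and $\chi(g)-1$ divides $\varpi$ for $\chi\neq1$. So the two power series have coefficients in $\cO$ after the substitution $x\mapsto\varpi x$. Thus $\varpi^m\mathcal A_m$ is a polynomial over $\cO$ in the Chern classes of the $\xi_\chi$.

\emph{Step 4: conclusion.} Let $\gamma\in\cC(F)$ be a monomial in Chern classes. Let $\tilde\gamma\in ku^*(F)$ be the same monomial in the Chern classes of $ku$-theory, whose roots have Chern character $(e^{bx}-1)/b$. Writing $\ch\tilde\gamma=\sum\gamma_mb^m$, we see as before that $\varpi^m\gamma_m$ is a Chern polynomial over $\cO$.

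The local $ku$-cohomology of $N^\Gamma$ at $y$ is free of rank one. So $\tau_i$ lifts to a class $\tilde\tau\in ku^*(F)$ whose Chern character is a homogeneous class $\tau\in H^*(F;\Z_p)$ reducing to $\tau_i$.

By \eqref{coeff} and \eqref{index}, we have in $\pi_*\Phi^\Gamma\bk$
\[
\langle\tilde\gamma\tilde\tau,\Phi^\Gamma\widetilde U\rangle=\langle P\tau,z\rangle\cdot(b/\varpi)^m
\]
for some $m\geq 0$ and some polynomial $P$ over $\cO$ in the Chern classes of the $\xi_\chi$. Modulo $1-\zeta$, the coefficient is $c_i\langle\bar P\tau_i,u_F\rangle$ with $\bar P\in\cC(F)$. It vanishes by hypothesis. So $\theta_i$ maps this element to zero. By \eqref{theta}, its image is a unit times $\langle\gamma\tau_i,u_{F'}|_F\rangle$.
\end{proof}

\end{document}
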